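\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Counting the shape of a surface of revolution\\ without mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nodal sequence of a surface of revolution, that is, the numbers of nodal domains of its separated eigenfunctions, listed by increasing eigenvalue. Karageorge and Smilansky found that this sequence fixes the shape within the class of analytic, convex, mirror-symmetric surfaces with twist. We prove that an analytic surface with a single non-degenerate equator is determined up to scale, among all smooth spheres of revolution, by any tail of its nodal sequence, unless its classical Hamiltonian is proportional to a rational quadratic form in the actions. No symmetry, convexity or twist is assumed. The exception cannot be dropped: we construct uncountably many analytic, convex surfaces with twist which share one nodal sequence. Among mirror-symmetric surfaces with one non-degenerate equator, uniqueness holds with no exception and without analyticity.
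\end{abstract}

\section{Introduction}

The zero set of a real eigenfunction of the Laplacian cuts a surface into connected pieces, its nodal domains. Listing their numbers in the order of the eigenvalues gives the \emph{nodal sequence}. It consists of integers and is unchanged by rescaling. We ask how much of the geometry it retains.

Blum, Gnutzmann and Smilansky \cite{BGS} observed that the statistics of this sequence separate integrable from chaotic systems. Smilansky and Sankaranarayanan \cite{SS} extracted from it the aspect ratio of a rectangle, and a trace formula relating it to closed geodesics was given in \cite{GKS}. Karageorge and Smilansky \cite{KS} treated analytic, convex surfaces of revolution satisfying a twist condition. From two terms of a semi-classical expansion of the distribution of the normalized counts they recovered the classical action, and hence the surface if it is known to be mirror-symmetric. Klawonn \cite{Kl} then solved the inverse problem for rectangles, flat Klein bottles and flat tori of dimensions two and three.

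Without mirror symmetry, infinite-dimensional families of surfaces have the same action. In the spectral problem, Zelditch \cite{Ze} told analytic surfaces apart by the quantum correction to the eigenvalues. That correction is only as large as the mean level spacing, so the nodal sequence sees it only through exchanges of nearby levels. The main task of this paper is to show that such exchanges occur, and that the nodal counts detect them.

The terms in the following statements are defined in Sections \ref{sec:surf} and \ref{sec:count}. Briefly, a surface of revolution is a smooth rotationally symmetric metric on the sphere, and $f$ is the radius of its parallels as a function of arc length. It is \emph{simple} if the only critical point of $f$ is a non-degenerate maximum. Its Hamiltonian in action variables is $H(x,m)$. Two surfaces are \emph{isonodal} if their nodal sequences agree from some index on.

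\begin{theorem}\label{T1}
Let $\M$ be simple, and let $\tM$ be any surface of revolution isonodal to $\M$, rescaled to the same area. Then $\tM$ is simple and $\tilde H=H$. If both surfaces are mirror-symmetric, they are isometric.
\end{theorem}

We call a simple surface \emph{exceptional} if, on some open cone, $H$ is the square of a linear form or a real multiple of a rational quadratic form. For an analytic surface this means that
\begin{equation}\label{Hc}
H(x,m)=\mathrm{const}\cdot\big((x+m)^2+cm^2\big),\qquad c\in\mathbb{Q},\quad c>-1 .
\end{equation}
Our main result covers all the other surfaces.

\begin{theorem}\label{T2}
In Theorem \ref{T1}, suppose that $\M$ is not exceptional. Then for each radius in $(0,f_{\max})$, the unordered pair of slopes $|f'|$ at the two parallels of that radius is the same for $\M$ and $\tM$. If $\M$ is analytic, or if $\M$ is mirror-symmetric, then $\tM$ is isometric to $\M$.
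\end{theorem}

For example, every non-spherical ellipsoid of revolution is determined, up to scale, among all surfaces of revolution. The next theorem shows that an arithmetic hypothesis is needed, even in the class studied in \cite{KS}.

\begin{theorem}\label{T3}
Let $c=2/k$ with $k\in\N$. There are uncountably many pairwise non-homothetic, analytic, strictly convex surfaces of revolution in $\R^3$ with $H=(x+m)^2+cm^2$, whose eigenvalues $E_{n,m}$ all occur in the same order and with the same coincidences. They satisfy the twist condition, and their entire nodal sequences are equal.
\end{theorem}

The proofs do not use the distribution of the normalized counts. We identify individual levels by factorizing their nodal counts, an idea used for flat examples in \cite{Kl}. The exchanges of levels come from the Oppenheim conjecture, proved by Margulis.

We write $A\ll B$ or $B\gg A$ for $A=O(B)$, and $A\asymp B$ if $A\ll B\ll A$. The symbol $\sim$ means that the ratio tends to $1$. A tilde marks the quantities belonging to $\tM$.

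\section{The surfaces and their spectra}\label{sec:surf}

A \emph{surface of revolution} is the two-sphere with a smooth metric
\[
\mathrm{d}r^2+f(r)^2\mathrm{d}\theta^2,\qquad 0\le r\le\mathcal{L},
\]
where $f>0$ in $(0,\mathcal L)$, $f(0)=f(\mathcal L)=0$ and $f'(0)=-f'(\mathcal L)=1$. It need not embed in $\R^3$. It is \emph{simple} if $f$ has exactly one critical point and $f''<0$ there; this is weaker than the meaning of the word in \cite{KS}. It is \emph{analytic} if $f$ is, and \emph{mirror-symmetric} if $f(\mathcal L-r)=f(r)$.

\subsection{The classical action}

For any surface of revolution put
\begin{equation}\label{action}
n(E,m)=\frac1\pi\int_0^{\mathcal L}\big(Ef^2-m^2\big)_+^{1/2}\,\frac{\mathrm{d}r}{f},\qquad n(m)=n(1,m).
\end{equation}
The equation $n(H,m)=x$ defines a continuous function $H(x,m)$ on the quadrant $x,m>0$, homogeneous of degree $2$. Let $K=\sqrt H$. The curve $\Gamma=\{H=1\}$ is the graph $x=n(m)$, $0<m<f_{\max}$. For a simple surface we shall use the following facts.

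\noindent\emph{1.} The function $n(m)$ is smooth in $(0,f_{\max})$, and
\[
n'(m)=-\frac m\pi\int_{f>m}\frac{\mathrm{d}r}{f\sqrt{f^2-m^2}} .
\]
This tends to $-1$ as $m\to0$, each pole contributing $-\frac12$. As $m\to f_{\max}$ it tends to $-|ff''|^{-1/2}$, evaluated at the equator. So $n'$ lies between two negative constants, and $\partial_1K,\partial_2K>0$.

\noindent\emph{2.} Parametrize $\Gamma$ by $\gamma(s)=(\gamma_1,\gamma_2)$ with $\det(\gamma,\gamma')=1$. Then $\gamma''=-\kappa\gamma$ for a smooth function $\kappa$, which vanishes exactly where the curvature does. The twist condition says that $\Gamma$ has non-zero curvature. Since $\nabla K(\gamma)=(\gamma_2',-\gamma_1')$ and $\gamma+u\gamma'=(1+\frac12\kappa u^2)\gamma(s+u)+O(u^3)$,
\begin{equation}\label{frame}
\frac{\mathrm{d}}{\mathrm{d}s}\nabla K(\gamma)=\kappa\,(-\gamma_2,\gamma_1),\qquad
H(\gamma+u\gamma')=1+\kappa u^2+O(u^3).
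\end{equation}

\noindent\emph{3.} If the surface is analytic, so is $\Gamma$. If $H$ is then quadratic on some cone, it is quadratic on the whole quadrant. Together with $n'(0+)=-1$, this gives the description (\ref{Hc}) of the exceptional case.

\noindent\emph{4.} Put $\mathrm{d}t=\mathrm{d}r/f$, $q(t)=f^2$ and $q_0=f_{\max}^2$. For $0<y<q_0$, let $u_\pm(y)=2y|f'|$ be the values of $|\mathrm{d}q/\mathrm{d}t|$ at the two points where $q=y$. The ordered pair $(u_+,u_-)$ determines $f$ by integrating $\mathrm{d}r=\mathrm{d}f/f'$, and interchanging $u_\pm$ reflects the surface. Define
\[
R=\frac1{u_+}+\frac1{u_-},\quad S=u_++u_-,\quad
\mathcal AF(z)=\int_z^{q_0}\frac{F(y)\dd y}{\sqrt{y-z}},\quad
\mathcal IF(z)=\int_z^{q_0}F(y)\dd y,
\]
and
\begin{equation}\label{PJ}
P=\mathcal A(yR),\qquad J=\mathcal AS .
\end{equation}
Abel's identity $\mathcal A^2=\pi\mathcal I$ shows that $\mathcal A$ is injective and commutes with $\mathcal I$. Since $P(z)=2\pi\,\partial_En(1,\sqrt z)$, the Hamiltonian determines $q_0$, $P$ and $R$. In the mirror-symmetric case $u_\pm=2/R$, so it determines the surface.

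\subsection{The eigenvalues}

The separated eigenfunctions are $\psi_{n,m}\cos m\theta$ for $m\ge0$ and $\psi_{n,m}\sin m\theta$ for $m<0$. Here $n\ge0$ is the number of zeros of $\psi_{n,m}$ between the poles, and
\begin{equation}\label{ode}
-\frac{\mathrm{d}^2\psi_{n,m}}{\mathrm{d}t^2}+m^2\psi_{n,m}=E_{n,m}\,q(t)\,\psi_{n,m},\qquad t\in\R .
\end{equation}
The number of nodal domains is $2(n+1)|m|$ if $m\neq0$, and $n+1$ if $m=0$. On every surface of revolution,
\begin{equation}\label{rough}
1+E_{n,m}\asymp(1+n+|m|)^2,\qquad E_{n,m}\sim H(n,m)\quad\text{as } n\asymp m\to\infty .
\end{equation}
The first relation follows by min-max comparison with the round sphere at fixed $m$. The second is the one-dimensional Weyl law for $-E^{-1}\mathrm{d}^2/\mathrm{d}t^2-q$ at the energy $-m^2/E$.

For simple surfaces we use a theorem of Colin de Verdi\`ere \cite[\S6]{CdV80}; see also \cite{Bl,Ze}. With $l=n+|m|$, there is an asymptotic expansion, uniform in $|m|\le l$,
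\begin{equation}\label{cdv}
E_{n,m}=(Z_2+Z_0+Z_{-1})(l+\tfrac12,m)+O(l^{-2}).
\end{equation}
Each $Z_k(y,m)$ is homogeneous of degree $k$, even in $m$, and smooth on $\{|m|\le y,\ y>0\}$. Moreover $Z_2(x+m,m)=H(x,m)$. We write $V(x,m)=Z_0(x+m,m)$.

To compute $V$, apply the second-order Bohr--Sommerfeld rule \cite{CdV05}. For $-\hbar^2\mathrm{d}^2/\mathrm{d}t^2+U$, at regular energies $\mathcal E$ in a single well, it reads
\[
\int(\mathcal E-U)^{1/2}\dd t-\frac{\hbar^2}{24}\frac{\mathrm{d}^2}{\mathrm{d}\mathcal E^2}\int\frac{U'^2\dd t}{(\mathcal E-U)^{1/2}}=\pi\hbar(n+\tfrac12)+O(\hbar^3),
\]
with integrals over $\{U<\mathcal E\}$. Take $\hbar=E^{-1/2}$, $U=-q$ and $\mathcal E=-z=-m^2/E$. This gives
$\pi n(E,m)-J''(z)/(24\sqrt E)=\pi(n+\frac12)+O(1/E)$.
Since $\pi\partial_En(E,m)=P(z)/(2\sqrt E)$,
\begin{equation}\label{V}
V(x,m)=\frac{J''(z)}{12P(z)},\qquad z=\frac{m^2}{H(x,m)} .
\end{equation}

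We close the section with an example. For $c>-1$ let
\begin{equation}\label{model}
f(r)^2=\frac{\sin^2r}{1+c\sin^2r},\qquad 0\le r\le\pi .
\end{equation}
Then $f^{-2}=\sin^{-2}r+c$, so $n(E,m)=(\sqrt{E-cm^2}-m)_+$ and $H=(x+m)^2+cm^2$. Also $q_0=1/(1+c)$, $P=\pi/\sqrt{1-cz}$ and
\begin{equation}\label{slope}
f'^2=(1-cf^2)^2\big(1-(1+c)f^2\big).
\end{equation}
Three beta integrals give, with $D=q_0-z$,
\[
J=\pi\sqrt{1+c}\,\Big(2q_0^2D-\tfrac32(1-2cq_0)D^2-\tfrac54cD^3\Big).
\]
Therefore
\begin{equation}\label{V0}
V=\frac{v\,(3+2c-5v^2)}{8(1+c)},\qquad v=\sqrt{\frac{1+c}{1+c\eta^2}},\qquad \eta=\frac m{x+m}.
\end{equation}
For the sphere, $c=0$, this is $V=-\frac14$, in agreement with $l(l+1)=(l+\frac12)^2-\frac14$.

By facts 3 and 4, an exceptional, analytic, mirror-symmetric surface is a rescaled copy of (\ref{model}), so $f'^2$ is a polynomial in $f^2$. The ellipsoid with semi-axes $1,1,b$ has $f'^2=(1-f^2)/(1-(1-b^2)f^2)$. Hence it is exceptional only if $b=1$.

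\section{Matching two nodal sequences}\label{sec:count}

List the separated eigenfunctions by non-decreasing eigenvalue, breaking ties in any way. Two surfaces are \emph{isonodal} if, for some such lists, the $N$-th functions have the same number of nodal domains for all large $N$. Throughout this section $\M$ and $\tM$ are as in Theorem \ref{T1}.

We use labels $a=(j,m)$ with $j=n+1\ge1$ and $m\ge0$, and write
\[
E(a)=E_{j-1,m},\qquad \hat a=(j-\tfrac12,m),\qquad a^*=(m,j).
\]
Find the position of the function with quantum numbers $(j-1,m)$ in the list of $\M$. Let $(j'-1,\pm m')$, with $m'\ge0$, be the quantum numbers at that position in the list of $\tM$, and put $\sigma a=(j',m')$. Then
\begin{equation}\label{order}
E(a)<E(b)\ \Longrightarrow\ \tilde E(\sigma a)\le\tilde E(\sigma b).
\end{equation}
The areas are equal, so Weyl's law gives $\tilde E(\sigma a)\sim E(a)$. By (\ref{rough}), $|\sigma a|\asymp|a|$.

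Call a cone \emph{interior} if $j\asymp m$ on it. A large label in an interior cone has $\gg|a|^2$ nodal domains. This rules out $m'=0$, and therefore
\begin{equation}\label{prod}
j'm'=jm .
\end{equation}

\subsection{The leading term}

\begin{lemma}\label{L1}
For every interior cone there is an integer $M$ with the following property. If $a=(p,k)$ is a large label in the cone, $p$ is prime and $k\equiv1\pmod M$, then $\sigma a\in\{a,a^*\}$.
\end{lemma}

\begin{proof}
By (\ref{prod}), one of $j',m'$ equals $dp$ with $d\mid k$. Since $|\sigma a|\ll p$, we have $d\le d_0$ for a fixed integer $d_0$. Taking $M=d_0!$ forces $d=1$.
\end{proof}

Such labels tend to infinity along every direction. By (\ref{rough}), $K(a)\in\{\tilde K(a),\tilde K(a^*)\}$ at every point $a$ of the open quadrant. Simplicity has not been used, so we may interchange the surfaces, and
\begin{equation}\label{pair}
\{K(a),K(a^*)\}=\{\tilde K(a),\tilde K(a^*)\}.
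\end{equation}

\begin{lemma}\label{L2}
$\tM$ is simple.
\end{lemma}

\begin{proof}
By (\ref{pair}), $\tilde\Gamma\subset\Gamma\cup\Gamma^*$. By fact 1, both $\Gamma$ and $\Gamma^*$ are Lipschitz graphs over the $m$ axis. A continuous selection from two Lipschitz functions is Lipschitz, so $\tilde n(m)$ is Lipschitz.

Suppose that $\tilde f'(r_0)=0$ and $\tilde f''(r_0)\ge0$. Put $m_0=\tilde f(r_0)$ and $g=\tilde f^2-m_0^2$. Fix $L>0$. For small $\delta>0$ and $|r-r_0|\le L\sqrt\delta$ we have $-\delta/2\le g\le C(r-r_0)^2$, with $C$ independent of $L$. Hence, on this interval,
\[
(g+\delta)^{1/2}-g_+^{1/2}\ge\frac{\delta}{4\sqrt{\delta+C(r-r_0)^2}} .
\]
By (\ref{action}),
\[
\frac{\tilde n\big(\sqrt{m_0^2-\delta}\big)-\tilde n(m_0)}{\delta}\ge\frac1{4\pi\tilde f_{\max}}\int_{-L}^{L}\frac{\mathrm{d}u}{\sqrt{1+Cu^2}} .
\]
The right side is unbounded in $L$, contradicting the Lipschitz bound. So every critical point of $\tilde f$ is a non-degenerate maximum, and there can be only one.
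\end{proof}

\subsection{The half-integer shift}

Relation (\ref{pair}) still allows parts of $\Gamma$ to be reflected in the diagonal. This is excluded by the shift $\frac12$ in (\ref{cdv}), which affects only one of the two quantum numbers.

\begin{lemma}\label{L3}
$\tilde K=K$.
\end{lemma}

\begin{proof}
Let $O$ be the open cone where $K\ne\tilde K$. By (\ref{pair}), $O^*=O$, the diagonal does not meet $O$, and $\tilde K(a^*)=K(a)$ on $O$. Take large labels as in Lemma \ref{L1}, in a closed interior subcone of $O$. The case $\sigma a=a$ would contradict $\tilde E(\sigma a)\sim E(a)$, so $\sigma a=a^*$. Both surfaces are now known to be simple, and (\ref{cdv}) gives
\begin{equation}\label{shift}
\sqrt{E(a)}=K(a)-\tfrac12\partial_1K(a)+o(1),\qquad
\sqrt{\tilde E(\sigma a)}=K(a)-\tfrac12\partial_2K(a)+o(1).
\end{equation}

Suppose that $\kappa\neq0$ on an arc of $\Gamma\cap O$. By (\ref{frame}), both $\partial_2K$ and $w=\frac12(\partial_1K-\partial_2K)$ are strictly monotone on it. Choose $a_0,b_0$ on the arc with
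\[
w(a_0)-w(b_0)=3\delta>0,\qquad \partial_2K(a_0)/\partial_2K(b_0)\notin\mathbb{Q}.
\]
For large $T$, choose primes $p,p'$ asymptotic to the first coordinates of $Ta_0,Tb_0$. Then choose $k,k'\equiv1\pmod M$ so that $a=(p,k)$ and $b=(p',k')$ satisfy $K(a),K(b)=T+O(1)$. The directions of $a,b$ tend to those of $a_0,b_0$.

Replacing $k,k'$ by $k+Mu,k'+Mv$, for fixed integers $u,v$, changes $K(b)-K(a)$ by
\[
M\big(v\,\partial_2K(b_0)-u\,\partial_2K(a_0)\big)+o(1).
\]
The main terms are dense in $\R$. So, with $u,v$ bounded independently of $T$, we can arrange that $\delta<\sqrt{E(b)}-\sqrt{E(a)}<2\delta$. By (\ref{shift}),
\[
\sqrt{\tilde E(\sigma b)}-\sqrt{\tilde E(\sigma a)}<-\delta+o(1),
\]
contradicting (\ref{order}).

Thus $K$ is linear on each component of $O$. By symmetry, so is $\tilde K$. The two linear forms agree on any boundary ray inside the quadrant, and each component has at least one such ray. If it has two, the forms coincide. If the other ray is the axis $m=0$, both forms are multiples of $x+m$ by fact 1, and again they coincide. Both cases contradict the definition of $O$. A component adjacent to $x=0$ would be the reflection of one adjacent to $m=0$. Hence $O$ is empty.
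\end{proof}

Lemmas \ref{L2} and \ref{L3}, together with fact 4, prove Theorem \ref{T1}.

\subsection{The quantum correction}

From now until the end of Section \ref{sec:inv}, $\M$ is not exceptional. By (\ref{cdv}) and Lemma \ref{L3}, both $E(a)$ and $\tilde E(a)$ equal $H(\hat a)+O(1)$, uniformly over all labels. The $N$-th eigenvalues of the two surfaces therefore differ by $O(1)$, and
\[
|H(\widehat{\sigma a})-H(\hat a)|\le C_0
\]
for a constant $C_0$. Call $a'=(j',m')\in\N^2$ a \emph{twin} of $a=(j,m)$ if
\[
a'\ne a,\qquad j'm'=jm,\qquad |H(\hat a')-H(\hat a)|\le C_0 .
\]
By (\ref{prod}), a large label in an interior cone which has no twin is fixed by $\sigma$. The next two propositions, proved in the appendices, say that twins are rare and that close pairs of levels are common. All cones are non-empty.

\begin{proposition}\label{PA}
Every open cone in the quadrant contains an open interior cone in which only $O(T\log^2T)$ labels with $|a|\le T$ have a twin.
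\end{proposition}

\begin{proposition}\label{PB}
Let $\C_1,\C_2$ be open cones in the quadrant, and $\mathcal J$ a non-empty open interval. Along some sequence $T\to\infty$, there are $\gg T^2$ pairs of labels $(a,b)\in\C_1\times\C_2$ with $|a|\asymp|b|\asymp T$ and $H(\hat a)-H(\hat b)\in\mathcal J$.
\end{proposition}

\begin{lemma}\label{L4}
$W=\tilde V-V$ is constant.
\end{lemma}

\begin{proof}
Suppose that $W(b_0)-W(a_0)=3\delta>0$ at two points of the open quadrant. Choose open cones $\C_1,\C_2$ on which $V$ and $\tilde V$ are within $\delta/4$ of their values at $a_0,b_0$, respectively. Since $\Gamma$ contains no segment, we may shrink the cones so that $\kappa\ne0$ on their closures and the conclusion of Proposition \ref{PA} holds in both. Proposition \ref{PB} gives $\gg T^2$ pairs with
\[
\delta<H(\hat a)-H(\hat b)+V(a_0)-V(b_0)<2\delta .
\]
For large $T$, (\ref{cdv}) shows that each pair has $E(a)>E(b)$ and $\tilde E(a)<\tilde E(b)$. By (\ref{order}), $\sigma$ does not fix both $a$ and $b$, so one of them has a twin.

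A given label belongs to $O(T^{2/3})$ of these pairs, by Jarn\'{\i}k's argument, which we recall. Its partners are lattice points within $O(1/T)$ of an arc of length $O(T)$ and curvature $\asymp1/T$. Cut the arc into pieces of length $\epsilon T^{1/3}$, with $\epsilon$ small and fixed. The neighbourhood of each piece lies in a rectangle of area less than $\frac12$, so its lattice points are collinear. By the curvature bound, a line meets this neighbourhood in at most two segments of length $O(1)$. Each piece thus contributes $O(1)$ partners.

The number of pairs is therefore $O(T^{5/3}\log^2T)$, a contradiction.
\end{proof}

\section{What the nodal sequence says about the shape}

\subsection{Inversion for non-exceptional surfaces}\label{sec:inv}

We now prove Theorem \ref{T2}. Recovering a profile from two Abel transforms follows Zelditch \cite{Ze}; see also \cite{DMS}. Here we must also remove the unknown constant $W$, which the order of the levels cannot detect.

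The two surfaces share $q_0$, $P$ and $R$. By (\ref{V}) and Lemma \ref{L4},
\[
(\tilde J-J)''=12WP .
\]
At a non-degenerate maximum $u_+\sim u_-\asymp\sqrt{q_0-y}$. Hence $P$ is bounded near $q_0$, and both $RS$ and $R\tilde S$ tend to $4$. It follows that $\tilde S-S=o(\sqrt{q_0-y})$ and $\tilde J-J=o(q_0-z)$. The function $\tilde J-J-12W\mathcal I^2P$ is affine and is $o(q_0-z)$, so it vanishes. Cancelling $\mathcal A$ in (\ref{PJ}) gives
\[
\tilde S-S=12W\,\mathcal I^2(yR).
\]
As $y\to0$ the left side tends to $0$, while $\mathcal I^2(yR)$ is positive and increases. Thus $W=0$ and $\tilde S=S$.

The sum $u_++u_-=S$ and the product $u_+u_-=S/R$ are now the same for both surfaces. So $\{\tilde u_+,\tilde u_-\}=\{u_+,u_-\}$ at each $y$, which is the first assertion.

If $\M$ is mirror-symmetric, then $u_+=u_-$ and $\tilde u_\pm=u_\pm$. If $\M$ is analytic and not mirror-symmetric, the zeros of $u_+-u_-$ in $(0,q_0)$ are isolated and of finite order. Between them, the smooth function $\tilde u_+-\tilde u_-$ equals $\pm(u_+-u_-)$. Comparing the first non-zero derivative at each zero shows that the sign does not change. In both cases $(\tilde u_+,\tilde u_-)$ equals $(u_+,u_-)$ or $(u_-,u_+)$ throughout, and the surfaces are isometric by fact 4. \qed

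\subsection{Different surfaces with the same nodal sequence}

We turn to Theorem \ref{T3}. Let $c=2/k$. We deform (\ref{model}) by an odd function, as in the classical construction of Zoll surfaces \cite[Ch.~4]{Be}:
\[
(1+b_\varepsilon)^2\,\mathrm{d}\vartheta^2+\frac{\sin^2\vartheta}{1+c\sin^2\vartheta}\,\mathrm{d}\theta^2,\qquad
b_\varepsilon=\frac{\varepsilon\phi}{\sqrt{1+\varepsilon^2\phi^2}},\qquad \phi=\cos\vartheta\sin^2\vartheta .
\]
For every real $\varepsilon$ this is an analytic metric on the sphere, and it is simple. Since $b_\varepsilon$ is odd about $\vartheta=\pi/2$, it contributes neither to the area nor to (\ref{action}). So $H=(x+m)^2+cm^2$. The curve $\Gamma$ is an arc of an ellipse, and the twist condition holds.

At $\varepsilon=0$ the Gauss curvature is $(1+c+2c\cos^2\vartheta)/(1+c\sin^2\vartheta)^2$. It stays positive for small $\varepsilon$. Then $|f'|<1$ between the poles, and the axial coordinate $\int\sqrt{1-f'^2}\dd r$ realizes the metric as an analytic, strictly convex surface in $\R^3$.

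The deformation divides the two slopes by $1\pm b_\varepsilon$, so
\begin{equation}\label{Se}
S^\varepsilon=\frac{S^0}{1-b_\varepsilon^2}=(1+\varepsilon^2\phi^2)\,S^0 .
\end{equation}
The surfaces have equal areas and none is round. A homothety between two of them is therefore an isometry respecting the rotations, and it preserves $S$. So different $\varepsilon>0$ give non-homothetic surfaces.

Put $\Lambda=(l+\frac12)^2+cm^2$ and $\eta=m/(l+\frac12)$. For fixed $\varepsilon$, (\ref{cdv}) reads
\begin{equation}\label{Ee}
E_{n,m}=\Lambda+V^\varepsilon(\eta)+\Lambda^{-1/2}Y^\varepsilon(\eta)+O(\Lambda^{-1}).
\end{equation}
Here $V^\varepsilon$ and $Y^\varepsilon$ are smooth and even on $[-1,1]$, hence $C^1$ functions of $\eta^2\in[0,1]$. By (\ref{V}) and (\ref{Se}), $V^\varepsilon=V^0+\varepsilon^2(V^1-V^0)$.

The function $V^0$ is given by (\ref{V0}). For $0<c\le2$ and $1\le v\le\sqrt{1+c}$,
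\[
-\frac{13}8\le\frac{\mathrm{d}V^0}{\mathrm{d}v}=\frac{3+2c-15v^2}{8(1+c)}\le-\frac13 .
\]
Thus $V^0$ has a positive derivative with respect to $\eta^2$, and its oscillation is at most $\frac{13}8(\sqrt{1+c}-1)\le\frac{13}{16}c$. For all $\varepsilon$ in some interval $(0,\varepsilon_0)$ we therefore have
\begin{equation}\label{two}
\max V^\varepsilon-\min V^\varepsilon<c,\qquad \min_{[0,1]}\frac{\mathrm{d}V^\varepsilon}{\mathrm{d}(\eta^2)}>0 .
\end{equation}

Fix such an $\varepsilon$. Since $l(l+1)$ is even and $2=kc$, all values of $\Lambda$ lie in $\frac14+c\Z$. By the first inequality in (\ref{two}), high levels with different $\Lambda$ are strictly ordered by $\Lambda$. If two levels have the same $\Lambda$ and $|m'|>|m|$, then $l'\le l-1$ and
\[
c(\eta'^2-\eta^2)=\Lambda\big((l'+\tfrac12)^{-2}-(l+\tfrac12)^{-2}\big)\ge2\Lambda^{-1/2}.
\]
By (\ref{Ee}) and the second inequality in (\ref{two}), there is $c_1>0$ with
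\[
E_{n',m'}-E_{n,m}\ge\big(c_1-O(\Lambda^{-1/2})\big)(\eta'^2-\eta^2)-O(\Lambda^{-1}).
\]
This is positive for large $\Lambda$.

So, for each $\varepsilon\in(0,\varepsilon_0)$, the sign of $E_{n,m}-E_{n',m'}$ is given by the lexicographic order of $(\Lambda,|m|)$, apart from finitely many pairs of levels. There are only countably many such tables of signs, zero being allowed as a sign. Uncountably many $\varepsilon$ must share the same table. Their levels occur in the same order with the same ties, and the nodal count depends only on $(n,m)$. With any common rule for breaking ties, their nodal sequences are equal. \qed

\section{Summary and conclusions}

The nodal sequence of a simple surface of revolution reveals that the surface is simple, and gives its classical Hamiltonian up to scale. Outside the exceptional case it also gives the first quantum correction, and with it the shape of an analytic surface. When the Hamiltonian is a rational quadratic form, the levels can fall into separated clusters, and the shape can vary without disturbing their order.

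Several questions remain open. We have not classified the exceptional surfaces which are determined by their nodal sequences; in particular, Theorem \ref{T3} does not cover the Zoll case $c=0$. For smooth asymmetric surfaces, Theorem \ref{T2} leaves a possible interchange of the two slopes at radii where they agree to infinite order. Finally, our arguments require one of the two surfaces to have a single equator, and both to be rotationally symmetric.

\appendix

\section{The number of twins}

We prove Proposition \ref{PA}. It suffices to count labels with $|a|\asymp T$ and sum dyadically. Write a label and its twin as $a=\rho(e^\tau,e^{-\tau})$ and $a'=\rho(e^{\tau'},e^{-\tau'})$. When $a$ lies in an interior cone, $\rho\asymp T$ and $|a'|\ll T$, so $\tau$ and $\tau'$ are bounded. Put
\[
h(\tau)=H(e^\tau,e^{-\tau}),\qquad
h_1(\tau)=\tfrac12\partial_1H(e^\tau,e^{-\tau})=\tfrac14e^{-\tau}(2h+h')>0 .
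\]
Then $H(\hat a)=\rho^2h(\tau)-\rho h_1(\tau)+O(1)$, and likewise for $a'$.

The function $h$ tends to infinity with $|\tau|$. It is not constant on any interval, since $H$ would then be a multiple of $xm$ on a cone. By Sard's theorem, the given cone contains a short closed interval $I$ of directions $\tau$ such that $h(I)$ consists of regular values. For $\tau\in I$, the solutions of $h(\chi)=h(\tau)$ form finitely many smooth branches $\chi(\tau)$. For large $T$, every twin satisfies, on one of these branches,
\begin{equation}\label{tw}
\tau'=\chi(\tau)+\frac{\beta(\tau)}{\rho}+O(T^{-2}),\qquad
\beta=\frac{h_1(\chi)-h_1(\tau)}{h'(\chi)} .
\end{equation}
We treat the branches in turn, shrinking $I$ as needed. Each then falls under one of three cases.

\emph{(i) $\chi'\neq\pm1$ throughout $I$.} The equation $jm=j'm'$ has the parametrization
\[
j=dp_1q_1,\quad j'=dp_1q_2,\quad m'=dp_2q_1,\quad m=dp_2q_2,
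\]
where $p_1/p_2=e^{\tau+\tau'}$ and $q_1/q_2=e^{\tau-\tau'}$ are reduced fractions. Both $\tau\pm\chi(\tau)$ have non-zero derivative, so by (\ref{tw}) each fraction determines the other to within $O(1/T)$.

Fix $d$ and dyadic sizes $p_i\asymp X$, $q_i\asymp Y$, with $dXY\asymp T$ and, say, $X\le Y$. There are $O(X^2)$ choices of $p_1/p_2$. The fractions $q_1/q_2$ are $\gg Y^{-2}$ apart, so each choice leaves $O(1+Y^2/T)$ of them. This gives $O(X^2+X^2Y^2/T)=O(T/d)$ solutions. Summing over the sizes and over $d\ll T$ gives $O(T\log^2T)$.

\emph{(ii) $\chi(\tau)=\tau$.} Then $\beta=0$ and $j'=j+O(1/T)$. For large $T$ this forces $a'=a$, so there are no twins.

\emph{(iii) $\chi(\tau)=\tau_0\pm\tau$, and $\chi$ is not the identity.} Here $\beta$ does not vanish on any interval. For the plus sign this follows from $h_1(\chi)=e^{-\tau_0}h_1(\tau)$. For the minus sign,
\[
h_1(\chi)=\tfrac14e^{\tau-\tau_0}\big(2h(\tau)-h'(\tau)\big)=\tfrac12e^{-\tau_0}\partial_2H(e^\tau,e^{-\tau}).
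\]
So $\beta\equiv0$ would make $\partial_1H/\partial_2H$ constant, and $\Gamma$ would contain a segment.

It follows that $e^{\chi}\beta$ and $e^{-\chi}\beta$ are not both constant. Shrink $I$ so that one of them has non-zero derivative. By (\ref{tw}),
\[
j'=\rho e^{\chi}+e^{\chi}\beta+O(1/T),\qquad m'=\rho e^{-\chi}-e^{-\chi}\beta+O(1/T).
\]
Use the equation containing the chosen function. Its leading term is a constant multiple of $j$ or of $m$. Fix that coordinate, in $O(T)$ ways. The integer on the left then has $O(1)$ possible values. Each value fixes $\tau$ to within $O(1/T)$, and hence the other coordinate of $a$ to within $O(1)$. This case contributes $O(T)$ labels. \qed

\section{The number of close pairs}

We prove Proposition \ref{PB}. It concerns lattice points very near the cone $H(v_1)=H(v_2)$ in $\R^4$. The closest result is that of Smith \cite{Sm}, who counts rational points at this scale near hypersurfaces other than rational quadrics. We need a shifted lattice and an arbitrary interval $\mathcal J$, and give a direct proof. It uses boxes adapted to the cone, as in Beresnevich \cite{Ber}, and the linearization idea of Dani and Margulis \cite{DM}.

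Norms of vectors and forms below are maximum norms of their coefficients. A function $\varphi$ is \emph{$(C,\alpha)$-good} on an interval if, for every subinterval $I'$ and every $\epsilon>0$,
\[
|\{s\in I':|\varphi(s)|<\epsilon\}|\le C\big(\epsilon/\sup\nolimits_{I'}|\varphi|\big)^\alpha|I'| .
\]
A maximum of absolute values of such functions is again $(C,\alpha)$-good. We use three known results.

\begin{itemize}
\item[(a)] \cite[Prop.~3.4]{KM}. If the Wronskian of smooth functions $1,\varphi_1,\dots,\varphi_k$ is non-zero at a point, then near that point all their linear combinations are $(C,\alpha)$-good, with common constants.

\item[(b)] \cite[Thm.~5.2]{KM}. Let $g(s)\in\mathrm{GL}_4(\R)$ be continuous on the concentric enlargement $3^4I$ of an interval $I$, and let $0<\rho\le\frac14$. Suppose that for every non-zero $\omega\in\bigwedge^k\Z^4$, $1\le k\le4$, the function $\|g(s)\omega\|$ is $(C,\alpha)$-good on $3^4I$ and has supremum at least $\rho$ on $I$. Then, for $\epsilon\le\rho$, the set of $s\in I$ for which $g(s)\Z^4$ has a non-zero vector shorter than $\epsilon$ has measure $\ll C(\epsilon/\rho)^\alpha|I|$, with an absolute implied constant.

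\item[(c)] Margulis's theorem in its inhomogeneous form \cite{MM}. Let $Q$ be a non-degenerate indefinite quadratic form on $\R^4$, not proportional to a rational form. Then $Q(\zeta+\Z^4)$ is dense in $\R$ for every $\zeta\in\R^4$.
\end{itemize}

By (a), every finite-dimensional space of smooth functions containing $1$ is uniformly good on some subinterval. Indeed, pass to a subinterval on which the space has least dimension. The Wronskian of a basis cannot vanish identically there, since functions with zero Wronskian are linearly dependent on some smaller interval.

\emph{Step 1: adapted coordinates.} Choose closed intervals $I_1,I_2$ with $\gamma(I_i)\subset\C_i$, on which $\kappa\ne0$. Let $\mathcal F$ be the space spanned by $|\kappa|^{-1/4}$, $|\kappa|^{3/4}$ and the polynomials of degree at most two in the components of $\gamma$ and $\gamma'$. Shrink $I_1$ so that all members of $\mathcal F$ are $(C,\alpha)$-good on $3^4I_1$.

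For $\s=(s_1,s_2)\in\Sigma=I_1\times I_2$ and $v=(v_1,v_2)\in\R^2\oplus\R^2$, write $v_i=A_i\gamma(s_i)+B_i\gamma'(s_i)$. For $T\ge1$ define
\[
g_T(\s)v=\Big(\frac{A_1+A_2}{2T},\,B_1,\,B_2,\,T(A_1-A_2)\Big),\qquad
Q_\s(\xi)=2\xi_1\xi_4+\kappa(s_1)\xi_2^2-\kappa(s_2)\xi_3^2 .
\]
Then $|\det g_T|=1$, and $Q_\s$ is indefinite with determinant $\kappa(s_1)\kappa(s_2)\neq0$. Suppose that $\xi=g_T(\s)v$ satisfies $\|\xi\|<N$ and $\xi_1>1/N$, with $N$ fixed and $T$ large. Then $A_i\asymp T$, $B_i=O(1)$, and (\ref{frame}) gives
\begin{equation}\label{approx}
H(v_1)-H(v_2)=Q_\s(\xi)+O(1/T).
\end{equation}

\emph{Step 2: a limit measure.} Fix $s_2$. The coordinates of $g_T\omega$ belong to $\mathcal F$ as functions of $s_1$. Up to constants and powers of $T$, they are the values on $\omega$ of exterior products of the forms $A_1+A_2$, $B_1$, $B_2$, $A_1-A_2$. The power of $T$ is non-negative for $B_2$ and for every product containing $A_1-A_2$.

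Since $\partial A_1/\partial s_1=\kappa(s_1)B_1$, the forms $A_1-A_2$, for $s_1\in I_1$, span the three-dimensional space generated by $A_2$ and the linear forms in $v_1$. Together with $B_2$ they span all linear forms. For $k\ge2$, the products containing them span all $k$-forms. By compactness, $\sup_{I_1}\|g_T\omega\|\ge\rho\|\omega\|$, with $\rho>0$ independent of $T$, $s_2$ and $\omega$.

By (b) and Mahler's compactness criterion, there are a compact set $\Omega$ of matrices of determinant $\pm1$, and sets $\Sigma_T\subset\Sigma$ with $|\Sigma_T|\ge\frac12|\Sigma|$, such that
\[
g_T(\s)=\bar g_T(\s)\,u_T(\s),\qquad \bar g_T(\s)\in\Omega,\quad u_T(\s)\in\mathrm{GL}_4(\Z),\qquad \s\in\Sigma_T .
\]
The factors can be chosen measurably. Let $\mu_T$ be the image of Lebesgue measure on $\Sigma_T$ under $\s\mapsto(\s,\bar g_T(\s))$. Along a sequence $T\to\infty$, these measures converge weakly to a non-zero measure $\mu$ on $\Sigma\times\Omega$.

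\emph{Step 3: rational forms carry no mass.} We show that for $\mu$-almost every $(\s,g)$, the form $Q_\s\circ g$ is not proportional to a rational form. Fix a non-degenerate integral form $\Phi$, and put
\[
Q^\Phi_\s=\Big|\frac{\det\Phi}{\kappa(s_1)\kappa(s_2)}\Big|^{1/4}Q_\s,\qquad
U_\delta=\big\{(\s,g):\|Q^\Phi_\s-\Phi\circ g^{-1}\|<\delta\big\}.
\]
If $\Phi$ is a positive multiple of $Q_\s\circ g$, then $(\s,g)$ lies in every $U_\delta$. There are countably many $\Phi$, so it suffices to prove that $\mu(U_\delta)\to0$ as $\delta\to0$.

For a non-degenerate integral form $\Psi$ put
\[
\varphi_\Psi(\s)=\|Q^\Phi_\s-\Psi\circ g_T(\s)^{-1}\| .
\]
The coefficients inside the norm belong to $\mathcal F$, so $\varphi_\Psi$ is $(C,\alpha)$-good in $s_1$. If $(\s,\bar g_T(\s))\in U_\delta$, then $\varphi_\Psi(\s)<\delta$ for $\Psi=\Phi\circ u_T(\s)$. Since $\Omega$ is compact and integral forms are discrete, there is $\delta_0>0$, independent of $T$, such that
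\begin{equation}\label{uniq}
\text{for each }\s\in\Sigma_T,\text{ at most one }\Psi\text{ has }\varphi_\Psi(\s)<\delta_0 .
\end{equation}

We claim that for all but countably many $s_2$, and for all $T$ large in terms of $s_2$,
\begin{equation}\label{leave}
\max_{s_1\in I_1}\varphi_\Psi(s_1,s_2)\ge\delta_0\quad\text{for every }\Psi .
\end{equation}
Suppose this fails at $s_2$, for forms $\Psi_T$ with $T\to\infty$. The columns of $g_T^{-1}$ are $Te_1$, $e_2$, $e_3$, $e_4/(2T)$, where
\[
e_1=(\gamma(s_1),\gamma(s_2)),\quad e_2=(\gamma'(s_1),0),\quad e_3=(0,\gamma'(s_2)),\quad e_4=(\gamma(s_1),-\gamma(s_2)).
\]
So the bilinear form of $\Psi_T$ satisfies, uniformly in $s_1$,
\[
\langle e_1,e_1\rangle,\ \langle e_1,e_2\rangle,\ \langle e_1,e_3\rangle=O(1/T),\qquad
\langle e_1,e_4\rangle,\ \langle e_3,e_3\rangle=O(1).
\]
As $s_1$ varies, the vectors $e_1$ span $\R^2\oplus\R\gamma(s_2)$, which is a complement of $\R e_3$. Hence the $\Psi_T$ are bounded, and one form $\Psi$ occurs infinitely often. For this form, $\langle e_1,e_1\rangle=\langle e_1,e_3\rangle=0$ for all $s_1$. In particular $(0,\gamma'(s_2))$ is orthogonal to $\R^2\oplus0$.

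Suppose the same $\Psi$ arose from two values of $s_2$. The two tangents $\gamma'(s_2)$ are independent, so $\Psi(v)=\Psi_1(v_1)+\Psi_2(v_2)$. The relation $\langle e_1,e_1\rangle=0$ then makes the non-zero integral form $\Psi_1$ constant on $\gamma(I_1)$. So $H$ is a multiple of $\Psi_1$ on a cone, and $\M$ is exceptional, contrary to assumption. Each $\Psi$ thus accounts for at most one $s_2$, which proves the claim.

Now fix $s_2$ and $T$ satisfying (\ref{leave}), and let $\delta<\delta_0$. For all $\Psi$, consider those components $I'$ of $\{s_1\in I_1:\varphi_\Psi<\delta_0\}$ which contain a point with $\s\in\Sigma_T$. By (\ref{leave}), $\sup_{I'}\varphi_\Psi=\delta_0$, so
\[
|\{s_1\in I':\varphi_\Psi<\delta\}|\le C(\delta/\delta_0)^\alpha|I'| .
\]
By (\ref{uniq}), each of these intervals has a point lying in no other. Among three intervals with a common point, one is covered by the other two. So no point lies in three of ours, and their total length is at most $2|I_1|$. Integrating over $s_2$ by Fatou's lemma, and using that $U_\delta$ is open, we obtain
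\[
\mu(U_\delta)\le\limsup_T\mu_T(U_\delta)\le2C(\delta/\delta_0)^\alpha|\Sigma| .
\]

\emph{Step 4: the pairs.} Let $\mathcal J'$ be a non-empty open interval with compact closure in $\mathcal J$. Let $G_N$ be the open set of $(\s,g)$ such that, for each $\zeta\in\{0,\frac12\}^4$, some $\xi\in g(\zeta+\Z^4)$ satisfies
\[
\|\xi\|<N,\qquad \xi_1>1/N,\qquad Q_\s(\xi)\in\mathcal J' .
\]
If $Q_\s\circ g$ is not proportional to a rational form, then $(\s,g)$ lies in some $G_N$. To see this, note that the rational vectors $v$ with $(gv)_1=0$ lie in the kernel of a non-zero integral linear form $\ell$. Choose $\zeta'\in\zeta+\Z^4$ with $\ell(\zeta')\ne0$, and an integer $k>|\ell(\zeta')|$. By (c), some $v\in\zeta'+k\Z^4$ has $Q_\s(gv)\in\mathcal J'$. It has $\ell(v)\ne0$, so $(gv)_1\neq0$. Since $-v$ also lies in $\zeta+\Z^4$, we may assume $(gv)_1>0$.

By Step 3, $\mu(G_N)>0$ for some $N$, and hence $\mu_T(G_N)\gg1$ along our sequence. The points $(\hat a,\hat b)$ with $a,b\in\Z^2$ form the coset $(\frac12,0,\frac12,0)+\Z^4$, which $u_T(\s)$ maps to one of the cosets $\zeta+\Z^4$. By (\ref{approx}), for large $T$, every $\s$ in a set of measure $\gg1$ therefore produces a pair $(a,b)\in\C_1\times\C_2$ with $|a|\asymp|b|\asymp T$ and $H(\hat a)-H(\hat b)\in\mathcal J$. For a given pair, the conditions $|B_1|,|B_2|<N$ confine $\s$ to a set of measure $O(T^{-2})$. So there are $\gg T^2$ distinct pairs. \qed

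\end{document}
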